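# Stable sheaves on genus three curves in a quadric surface, via 2×2 matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Maican's classification of the stable sheaves on $\mathbb P^1\times\mathbb P^1$ with Hilbert polynomial $4m+2n+1$. Every such sheaf is the cokernel of a $2\times2$ matrix, and stability depends only on the greatest common divisor of the first row. We also correct one clause of the original theorem: the stratum said to have codimension four is empty. The Betti numbers and the rationality of the moduli space follow without wall-crossing.

## 1. Introduction

Let $S=\mathbb P^1\times\mathbb P^1$ over $\mathbb C$, polarized by $\mathcal O(1,1)$. Let $\mathbf M$ be the moduli space of stable sheaves $F$ on $S$ with $\chi(F(m,n))=4m+2n+1$.

Throughout, $\pi:S\to\mathbb P^1$ is the second projection. The letter $L$ denotes a fibre of $\pi$, that is, a line of degree $(0,1)$, and $Q$ denotes a curve of degree $(2,3)$. Curves may be reducible or non-reduced.

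Following Maican [M1], define five sets of isomorphism classes of sheaves. Stability is not assumed in these definitions.

* $\mathbf M_0$ consists of the cokernels of injective maps
$$\varphi:\mathcal O(-1,-3)\oplus\mathcal O(0,-3)\oplus\mathcal O(-1,-2)\to\mathcal O(0,-2)^{2}\oplus\mathcal O$$
such that $\varphi_{12},\varphi_{22}$ are linearly independent and the maximal minors of the first two rows have no common factor.

* $\mathbf M_2$ consists of the cokernels of injective maps
$$\varphi:\mathcal O(-2,-2)\oplus\mathcal O(-1,-3)\to\mathcal O(-1,-2)\oplus\mathcal O(0,1),\qquad \varphi_{11}\ne0,\ \varphi_{12}\ne0.$$

* $\mathbf M_2'$ consists of the cokernels of injective maps
$$\varphi:\mathcal O(-2,-1)\oplus\mathcal O(-1,-4)\to\mathcal O(-1,-1)\oplus\mathcal O,\qquad \varphi_{11}\ne0,\ \varphi_{12}\ne0.$$

* $\mathbf M_3$ consists of the extensions $0\to\mathcal O_Q(p)\to F\to\mathcal O_L\to0$ with $h^0(F)=1$. Here $\mathcal O_Q(p)$ is a non-split extension of $\mathbb C_p$ by $\mathcal O_Q$, with $p\in Q$.

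* $\mathbf M_4$ consists of the sheaves with $h^0(F)=1$ that are extensions
$$0\to\mathcal O_Q\to F\to\mathcal O_L(1,0)\to0.\tag{1}$$

**Theorem A.**

1. $\mathbf M$ is the disjoint union of $\mathbf M_0$, $\mathbf M_2$, $\mathbf M_2'$ and $\mathbf M_3$. The set $\mathbf M_2$ is the locus where $H^1(F)\neq0$.
2. $\mathbf M_0$ is open. The sets $\mathbf M_2$ and $\mathbf M_2'$ are closed and irreducible of codimension 2. The set $\mathbf M_3$ is locally closed and irreducible of codimension 3.
3. $\mathbf M_4$ is empty.

This is the main theorem of [M1] (Theorem 1.1 of the arXiv text), with one correction. That theorem asserts that $\mathbf M_4$ has codimension 4, and part 3 shows that this clause is false. The proof of [M1, Proposition 3.2] presents $\mathbf M_4$ as an open subset of a 13-dimensional variety, but does not check that this subset is non-empty. The clause is true for a slightly different set.

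**Proposition B.** The *stable* extensions (1) form a locally closed irreducible subset of codimension 4 in $\mathbf M$. This subset is contained in $\mathbf M_2$.

### Previous work

The only earlier proof of the classification that I know is Maican's. It uses the Beilinson spectral sequence on $S$ and a case analysis of normal forms for its differentials, one of which is a $4\times5$ matrix. It also uses resolutions of length three subschemes, the Pandharipande–Thomas description of stable pairs [PT], and results from [BH] and [M2].

Maican also proves that $\mathbf M$ is rational, and computes its Betti numbers by wall-crossing for pairs. The genus two case is treated in [M2] and [CM].

### What is new

The proof below, in §§2–4, needs none of those ingredients. One resolution covers all of $\mathbf M$ (Proposition 2), and one divisibility test produces the strata (Proposition 3). Part 3 of Theorem A and Proposition B also appear to be new. Section 5, which is not needed for Theorem A, proves Proposition B and recovers the Betti numbers and rationality.

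The resolution itself is standard. It is the relative form of Beilinson's resolution on $\mathbb P^1$. Rains [R, §2] uses it for one-dimensional sheaves on ruled surfaces, and Yuan [Y] uses an analogue on $\mathbb P^2$. We include its proof.

### Background

Besides basic sheaf cohomology and the splitting of vector bundles on $\mathbb P^1$, we use only general moduli theory [HL, §§4.3, 4.5, 4.6]. Since $\chi(F)=1$, the space $\mathbf M$ is projective and has a universal family. It is smooth of pure dimension 17, since $\operatorname{End}F=\mathbb C$, $\operatorname{Ext}^2(F,F)=\operatorname{Hom}(F,F(-2,-2))^*=0$ and $\chi(F,F)=-16$.

## 2. Stability

Call a sheaf of dimension at most one *positive* if all its non-zero quotients have $\chi\ge1$. Sheaves of finite length and the sheaves $\mathcal O_L$ are positive. Quotients of positive sheaves are positive. So are extensions, because a quotient of an extension is an extension of quotients.

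**Lemma 1.** For a sheaf $F$ with Hilbert polynomial $4m+2n+1$, the following are equivalent:

1. $F$ is stable.
2. $F$ is positive, that is, every proper subsheaf has $\chi\le0$.
3. $F/\mathcal Os$ is positive for every non-zero $s\in H^0(F)$.

*Proof.* The slope of $F$ is $1/6$, and its subsheaves have multiplicity at most 6. So a proper subsheaf with $\chi\geq1$ has finite length or slope at least $1/6$, and either contradicts stability. Conversely, condition 2 implies that $F$ is pure and that its non-zero proper subsheaves have slope at most 0. Thus 1 and 2 are equivalent.

Clearly 2 implies 3. Assume 3, and let $F'\subset F$ have $\chi(F')\ge1$. Then $F'$ has a non-zero section $s$. The sheaf $F/F'$ is a quotient of $F/\mathcal Os$ with $\chi\le0$, so it is zero. ∎

The first equivalence is well known; see [CGKT, §3.1]. The argument with a section also appears in [M1, Proposition 3.4].

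## 3. Two-by-two matrices

For integers $a,b\ge0$, a *matrix of type $(a,b)$* is a map
$$\psi=\begin{pmatrix}f&g\\c&d\end{pmatrix}:\ E_1=\mathcal O(-1,a-2)\oplus\mathcal O(-1,-a-3)\longrightarrow E_0=\mathcal O(0,-b-1)\oplus\mathcal O(0,b)$$
with $\det\psi\neq0$. Its entries have degrees
$$\begin{pmatrix}(1,\,1-a-b)&(1,\,2+a-b)\\(1,\,2-a+b)&(1,\,3+a+b)\end{pmatrix}.\tag{2}$$
The cokernel $F=F_\psi$ has Hilbert polynomial $(m+1)(2n+1)-m(2n-3)=4m+2n+1$.

The bundles $\mathcal O(-1,k)$ have no cohomology. Hence $H^i(F)=H^i(E_0)$ and $H^0(F(-1,1))=H^1(E_1(-1,1))$, which gives
$$h^0(F)=b+1,\qquad h^1(F)=b,\qquad h^0(F(-1,1))=a.\tag{3}$$

Let $Z$ be the subscheme $\{f=g=0\}$. The second summand of $E_0$ gives an exact sequence
$$\mathcal O(0,b)\xrightarrow{\ e\ }F\longrightarrow\mathcal O_Z(0,-b-1)\longrightarrow0,\tag{4}$$
and $e$ is bijective on global sections. If $f,g$ are coprime, the relations between them are generated by $(-g,f)$. In that case the image of $e$ is $\mathcal O_C(0,b)$, where $C=\{\det\psi=0\}$.

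**Proposition 2.** Every $F\in\mathbf M$ is the cokernel of a matrix of some type $(a,b)$.

*Proof.* For each fibre $L$, the quotient $F|_L$ is positive. It is therefore a sum of a torsion sheaf and line bundles of degree $\ge0$ on $L$, so
$$H^1(F|_L)=H^1(F(-1,0)|_L)=0.$$
The functor $R^1\pi_*$ is right exact, so it commutes with restriction to fibres. Hence $R^1\pi_*F=R^1\pi_*(F(-1,0))=0$. Put $A=\pi_*(F(-1,0))$ and $B=\pi_*F$.

Let $u,v:S\times_{\mathbb P^1}S\to S$ be the projections. The diagonal $\Delta$ has the resolution
$$0\to u^*\mathcal O(-1,0)\otimes v^*\mathcal O(-1,0)\to\mathcal O\to\mathcal O_\Delta\to0.$$
This stays exact after tensoring with $v^*F$, because $\mathcal O_\Delta$ is flat over $S$ via $v$. Applying $u_*$ and flat base change gives
$$0\to(\pi^*A)(-1,0)\to\pi^*B\to F\to0.\tag{5}$$

Torsion in $B$ would give, by adjunction, a non-zero map $\mathcal O_L\to F$. Its image would be a proper subsheaf with $\chi\ge1$, contrary to Lemma 1. So $B$ is locally free, and by (5) so is $A$.

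Finally, $\chi(A(n))=2n-3$ and $\chi(B(n))=2n+1$. Thus $A$ and $B$ have rank 2 and degrees $-5$ and $-1$. They split as $A=\mathcal O(a-2)\oplus\mathcal O(-a-3)$ and $B=\mathcal O(-b-1)\oplus\mathcal O(b)$ with $a,b\ge0$. ∎

**Proposition 3.** The sheaf $F_\psi$ is stable if and only if $\psi$ lies in one of these four sets.

| Set | Type $(a,b)$ | $\gcd(f,g)$ |
|---|---|---|
| $W_0$ | $(0,0)$ | $1$ |
| $W_2$ | $(0,1)$ | $1$ |
| $W_2'$ | $(1,0)$ | $1$ |
| $W_3$ | $(0,0)$ | a form $\ell$ of degree $(0,1)$ |

*Proof.* Suppose $F=F_\psi$ is stable. If $f$ and $g$ both vanished on a curve $D$ of degree $(1,k)$, then (4) would give a quotient $\mathcal O_D(0,-b-1)$ of $F$. This quotient has $\chi=-b\le0$, so there is no such curve.

In particular $f\neq0$, since otherwise we could take $D=\{g=0\}$. By (2), $a+b\le1$. A non-constant common factor of $f$ and $g$ must have degree $(0,k)$. Since it divides $f$, (2) forces $k=1$ and $a=b=0$. So $\psi$ is in the table.

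Conversely, let $\psi$ be in the table. Then $\mathcal O_Z(0,-b-1)$ has finite length, or is an extension of $\mathcal O_L$ by a sheaf of finite length. So it is positive. A non-zero section of $F$ is $s=e(\lambda)$ for a non-zero form $\lambda$ of degree $(0,b)$, and (4) gives an exact sequence
$$\mathcal O(0,b)/\mathcal O\lambda\to F/\mathcal Os\to\mathcal O_Z(0,-b-1)\to0.$$
The first term is zero or the structure sheaf of a fibre. Thus $F/\mathcal Os$ is positive, and $F$ is stable by Lemma 1. ∎

## 4. Proof of Theorem A

### Part 1: the decomposition

By Propositions 2 and 3, the images of $W_0,W_2,W_2',W_3$ cover $\mathbf M$. They are disjoint: $F$ determines $(a,b)$ by (3), and when $b=0$ it determines $\mathcal O_Z(0,-1)$ as the quotient of $F$ by its global sections. By (3), the image of $W_2$ is the locus $H^1(F)\neq0$.

It remains to identify the four images with the sets of §1.

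**The image of $W_0$ is $\mathbf M_0$.** Let $\varphi$ be a map between the bundles in the definition of $\mathbf M_0$, with $\varphi_{12}=-w$ and $\varphi_{22}=z$ linearly independent. Subtracting multiples of the first two rows from the third brings it to the form
$$\varphi=\begin{pmatrix}g_1&-w&f_1\\g_2&z&f_2\\d&0&c\end{pmatrix}.$$
Cancel the summand $\mathcal O(0,-3)$ against its image, using the exact sequence
$$0\to\mathcal O(0,-3)\xrightarrow{(-w,z)^T}\mathcal O(0,-2)^2\xrightarrow{(z,w)}\mathcal O(0,-1)\to0.$$
This leaves a map $\psi:E_1\to E_0$ with $a=b=0$ and with the same kernel and cokernel as $\varphi$. Its first row is given by
$$f=zf_1+wf_2,\qquad g=zg_1+wg_2.$$
Every matrix of type $(0,0)$ arises in this way.

The maximal minors of the first two rows of $\varphi$ are $g$, $-f$ and $\mu=g_1f_2-g_2f_1$. We have
$$z\mu=f_2g-g_2f,\qquad w\mu=g_1f-f_1g,$$
so any common factor of $f,g$ divides $\mu$. Hence the three minors are coprime exactly when $f,g$ are.

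**The images of $W_2$ and $W_2'$ are $\mathbf M_2$ and $\mathbf M_2'$.** Let $a+b=1$. In both cases the definition in §1 concerns maps
$$\varphi:\mathcal O(-2,a-2)\oplus\mathcal O(-1,-a-3)\to\mathcal O(-1,-b-1)\oplus\mathcal O(0,b).$$
In both $\psi$ and $\varphi$, the upper left entry is a non-zero form $f$ of degree $(1,0)$. Complete it to a basis $f,y$ of such forms. Modulo $f$, every form of degree $(i,j)$ with $i\geq1$ is divisible by $y$. So a column operation on $\psi$, and a row operation on $\varphi$, bring them to the forms
$$\psi=\begin{pmatrix}f&yr\\c&d\end{pmatrix},\qquad\varphi=\begin{pmatrix}f&r\\yc&d\end{pmatrix}.$$
In the two matrices $r,c,d$ range over the same spaces of forms, and the determinants agree. As $r$ has degree $(0,2a+1)$, the forms $f,yr$ are coprime exactly when $r\ne0$.

The identity $\psi\cdot\operatorname{diag}(y,1)=\operatorname{diag}(y,1)\cdot\varphi$ embeds the two-term complex $\varphi$ in the complex $\psi$. The quotient complex is multiplication by $f$ between two line bundles on the line $\{y=0\}$, which is an isomorphism. Hence $\operatorname{coker}\varphi\cong\operatorname{coker}\psi$.

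**The image of $W_3$ is $\mathbf M_3$.** For $\psi\in W_3$, write $\psi=\operatorname{diag}(\ell,1)\cdot\psi'$ with $\psi':E_1\to\mathcal O(0,-2)\oplus\mathcal O$. With $L=\{\ell=0\}$, this gives
$$0\to\operatorname{coker}\psi'\to F_\psi\to\mathcal O_L\to0.$$
The first row of $\psi'$ consists of coprime forms of degrees $(1,0)$ and $(1,1)$. They cut out one reduced point $p$ on $Q=\{\det\psi'=0\}$. As in (4), $\operatorname{coker}\psi'$ is an extension of $\mathbb C_p$ by $\mathcal O_Q$. It is non-split because $F_\psi$ is pure. Since $h^0(F_\psi)=1$, we get $F_\psi\in\mathbf M_3$.

Conversely, let $F\in\mathbf M_3$. It has Hilbert polynomial $4m+2n+1$, and a non-zero section $s$ generates $\mathcal O_Q$. Thus $F/\mathcal Os$ is an extension of $\mathcal O_L$ by $\mathbb C_p$, and $F$ is stable by Lemma 1. Its matrix has $b=0$ by (3) and $\dim Z=1$ by (4), so it lies in $W_3$.

### Part 2: topology and dimensions

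By (3) and semicontinuity, the sets
$$\mathbf M_2=\{h^1(F)\ge1\},\qquad\mathbf M_2'=\{h^0(F(-1,1))\ge1\}$$
are closed. Over $\mathbf M\setminus\mathbf M_2$, the spaces $H^0(F)$ form a line bundle. So the cokernels of $H^0(F)\otimes\mathcal O\to F$ are the fibres of one coherent sheaf on $(\mathbf M\setminus\mathbf M_2)\times S$. By (4), $\mathbf M_3$ is the locus where the fibre has one-dimensional support. This locus is closed in $\mathbf M\setminus\mathbf M_2$, by semicontinuity of fibre dimension for proper maps. Hence $\mathbf M_3$ is locally closed and $\mathbf M_0$ is open.

By (2), $\dim\operatorname{Hom}(E_1,E_0)=24$ for each of the three types. The sets $W_0,W_2,W_2'$ are non-empty open subsets of these spaces. The set $W_3$ is parametrized by a non-empty open set of pairs $(\ell,\psi')\in\mathbb C^2\times\mathbb C^{20}$, with $\ell$ determined up to a scalar. So it is irreducible of dimension 21.

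The cokernels $F_\psi$ form flat families, so $\psi\mapsto F_\psi$ is a morphism to $\mathbf M$. Hence all four strata are irreducible.

Since $\operatorname{Hom}(E_0,E_1)=\operatorname{Ext}^1(E_0,E_1)=0$, a map between two cokernels of the same type lifts uniquely to their resolutions. The fibres of $\psi\mapsto F_\psi$ are therefore the orbits of
$$G=\operatorname{Aut}E_1\times\operatorname{Aut}E_0,\qquad\dim G=(4+2a)+(4+2b),$$
and the stabilizers are $\operatorname{Aut}F_\psi=\mathbb C^*$. So the fibres have dimension $7+2a+2b$, and
$$\dim\mathbf M_0=24-7=17,\qquad\dim\mathbf M_2=\dim\mathbf M_2'=24-9=15,\qquad\dim\mathbf M_3=21-7=14.$$

### Part 3: the set $\mathbf M_4$ is empty

This argument is independent of the rest of the paper. Take any extension (1), with connecting map
$$\delta:H^0(\mathcal O_L(1,0))=\mathbb C^2\to H^1(\mathcal O_Q).$$
The equation $\ell$ of $L$ annihilates $\mathcal O_L(1,0)$. By naturality, the image of $\delta$ lies in the kernel of
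$$\ell:\ H^1(\mathcal O_Q)=H^2(\mathcal O(-2,-3))\longrightarrow H^2(\mathcal O(-2,-2))=H^1(\mathcal O_Q(0,1)).$$
This map is Serre dual to the injection $\ell:H^0(\mathcal O)\to H^0(\mathcal O(0,1))$, so its kernel has dimension one. Therefore
$$h^0(F)=1+2-\operatorname{rank}\delta\ge2.$$
This completes the proof of Theorem A. ∎

## 5. Complements

### Proof of Proposition B

Let $F=\operatorname{coker}\varphi\in\mathbf M_2$, with $\varphi$ as in §1. The first row of $\varphi$ defines a point $p$ on the curve $C=\{\det\varphi=0\}$ of degree $(2,4)$. As in (4), the global sections of $F$ generate $\mathcal O_C(0,1)$, with quotient $\mathbb C_p$. So $F$ determines $(C,p)$.

Conversely, every pair $p\in C$ comes from a matrix $\varphi$. This matrix is unique up to row and column operations, and locally it can be chosen algebraically in $(C,p)$. We obtain a bijective morphism from the projective variety of such pairs to $\mathbf M_2$, hence a homeomorphism.

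Let $F$ be a stable extension (1), and let $q,\ell$ be equations of $Q,L$. Then $h^0(F)\geq2$, so $F\in\mathbf M_2$. Comparing supports with multiplicities gives $C=Q+L$. The section generating $\mathcal O_Q\subset\mathcal O_C(0,1)$ is killed by $q$, so it is $\ell$ up to a scalar. Also $\mathbb C_p$ is a quotient of $F/\mathcal O_Q$, so $p\in L$.

Now take any pair with $C=Q+L$ and $p\in L$. Its matrix can be chosen as
$$\varphi=\begin{pmatrix}f&\ell\\q&0\end{pmatrix}.$$
The section $\ell$ of $\mathcal O_C(0,1)$ generates $\mathcal O_Q$, and
$$F/\mathcal O_Q=\operatorname{coker}\Big((f,q)^T:\mathcal O_L(-2,0)\to\mathcal O_L(-1,0)\oplus\mathcal O_L\Big).$$
This sheaf has rank one and degree one on $L$. It is locally free, and hence equal to $\mathcal O_L(1,0)$, exactly when $q(p)\ne0$.

Let $L_p$ be the fibre through $p$. The map $(Q,p)\mapsto(Q+L_p,p)$ is a homeomorphism from $\mathbb P^{11}\times S$ onto a closed subset of $\mathbf M_2$. We have shown that the stable extensions (1) form the image of the dense open set $\{p\notin Q\}$, which has dimension 13. ∎

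### Betti numbers and rationality

Write $[k]=1+\xi+\dots+\xi^{k-1}$.

**Corollary C** ([M1, Theorem 1.2 and Proposition 3.5]). The variety $\mathbf M$ is rational, and
$$\sum_i\dim H^i(\mathbf M,\mathbb Q)\,\xi^{i/2}=[12]\,(1+2\xi+5\xi^2+8\xi^3+5\xi^4+2\xi^5+\xi^6).$$
In particular, its Euler characteristic is 288.

*Proof.* We use the virtual Poincaré polynomial $P$ [F, §4.5]. It is additive over locally closed decompositions, multiplicative in Zariski locally trivial bundles, and equal to the usual polynomial for smooth projective varieties. Bijective morphisms preserve it, since over $\mathbb C$ they are piecewise isomorphisms. We describe the $G$-orbits one row at a time.

*First row.* Let $X_{a,b}$ be the space of rows $(f,g)$ with $f\ne0$ and $f\nmid g$, modulo column operations. A point consists of $f$ up to a scalar, together with a non-zero class of $g$ modulo $f$ up to a scalar. So $X_{a,b}$ is a projective bundle over a projective space, and (2) gives
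$$P(X_{0,0})=[4]^2,\qquad P(X_{0,1})=[2]^2,\qquad P(X_{1,0})=[2][4].$$
In $X_{0,0}$, the rows with a common factor form two disjoint loci:

* Those with a factor of degree $(0,1)$ are parametrized bijectively by $\mathbb P^1\times X_{0,1}$.
* Those with a factor of degree $(1,0)$ are parametrized bijectively by $\mathbb P^1\times\mathbb P^1$, since the two factors of $f$ determine the class of $g$ up to a scalar.

*Second row.* With the first row fixed, $(c,d)$ is defined up to a scalar and up to multiples of $(f,g)$. The non-zero classes form a $\mathbb P^{11+2b}$. If $f,g$ are coprime, all of them have $\det\psi\ne0$. If $\gcd(f,g)=\ell$ has degree $(0,1)$, the determinant vanishes on the three-dimensional space of multiples of $(f/\ell,g/\ell)$. This removes one point of $\mathbb P^{11}$.

Representatives of both rows can be chosen algebraically on Zariski open sets. So each stratum receives a bijective morphism from a Zariski locally trivial bundle with the base and fibre just described. Thus
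$$\begin{aligned}
P(\mathbf M_0)&=([4]^2-[2]^3-[2]^2)\,[12],&\qquad P(\mathbf M_2)&=[2]^2\,[14],\\
P(\mathbf M_2')&=[2][4]\,[12],& P(\mathbf M_3)&=[2]^3\,([12]-1).
\end{aligned}$$
Since $[14]-[2]=\xi^2[12]$, the sum is
$$[12]\big([4]^2+[2][4]+(\xi^2-1)[2]^2\big),$$
which is the stated polynomial.

Finally, $\mathbf M_0$ is dense in $\mathbf M$. It is birational to a $\mathbb P^{11}$-bundle over an open subset of the rational variety $X_{0,0}$, so $\mathbf M$ is rational. ∎

The factor $[12]$ agrees with Zhao's general divisibility theorem for del Pezzo surfaces [Z, Theorem 1.1].
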